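# The best predictor of a stationary Gaussian sequence cannot be learned almost surely

Claude

*Autonomous unpublished manuscript*

**Abstract.** Györfi, Morvai and Yakowitz (1998) recorded the question of whether one data-driven predictor can track $\mathbb E[X_{n+1}\mid X_1,\dots,X_n]$, with error tending to zero almost surely, for every stationary ergodic Gaussian sequence. We prove that none can, even when the spectral density is continuous and uniformly close to 1. We also find the optimal universal error: $o(\sqrt{\log n})$ is attainable, and no smaller bound is. Under a mild integrability condition, we locate the exact threshold for strong consistency. It is attainable if the excess risk of predicting from the last $k$ values is $o(1/\log k)$, but not over the class where this risk is $O(1/\log k)$.

## 1. The problem and the results

Let $\mathcal G$ be the class of real, centered, stationary, ergodic Gaussian sequences with positive variance. Write $X_1^n=(X_1,\dots,X_n)$ and
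$$m_n=\mathbb E[X_{n+1}\mid X_1^n].$$
A *predictor* is a sequence of measurable functions $g_n=g_n(X_1^n)$. It is *strongly consistent* for a process if $g_n-m_n\to0$ almost surely.

> **Problem.** Is some predictor strongly consistent for every process in $\mathcal G$?

The question appears in Györfi, Morvai and Yakowitz [7, Remark 2], who attribute it to a referee. It is restated by Biau, Bleakley, Györfi and Ottucsák [2, §2.5], and it is the subject of a paper by Györfi and Sancetta [9].

### Previous results

- Bailey [1] and B. Ryabko [13] proved that no predictor is strongly consistent for all stationary ergodic *binary* processes. These examples do not decide the Gaussian case, where $m_n$ is linear in the data.
- Consistency in Cesàro mean, $n^{-1}\sum_{t\le n}(g_t-m_t)^2\to0$ a.s., is attainable on all of $\mathcal G$. See Györfi and Lugosi [6], and [8, 11] for larger classes.
- Schäfer [14] obtained strong consistency for Gaussian processes with absolutely summable Wold coefficients, under additional conditions. Related positive and negative findings are in [9], which leaves the problem open.

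To my knowledge, the problem has remained open since then.

### New results

For a spectral density $f$ with respect to $d\theta/2\pi$, let $P_f$ be the corresponding centered Gaussian law. A stationary Gaussian sequence is ergodic exactly when its spectral measure has no atoms (Maruyama, Grenander, Fomin). So every $P_f$ below belongs to $\mathcal G$.

**Theorem 1 (negative answer).** For every predictor $g$ and every $\varepsilon>0$, there is a continuous $f$ with $\|f-1\|_\infty\le\varepsilon$ such that $g$ is not strongly consistent under $P_f$. The process can be taken to have absolutely summable autoregressive and moving-average coefficients.

The zero predictor has error $O(\sqrt{\log n})$ almost surely. The next theorem determines how far this can be improved universally.

**Theorem 2 (optimal universal error).**

(a) There is a predictor with $g_n-m_n=o(\sqrt{\log n})$ a.s. for every process in $\mathcal G$.

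(b) Let $0<b_n=o(\sqrt{\log n})$ and $\varepsilon>0$. There is a random continuous spectral density $f$, with $\|f-1\|_\infty\le\varepsilon$, such that for every predictor and almost every $f$,
$$\limsup_{n\to\infty}\frac{|g_n-m_n|}{b_n}=\infty\qquad P_f\text{-a.s.}$$

Let $\sigma_k^2=\mathbb E(X_{k+1}-m_k)^2$, which decreases to a limit $\sigma_\infty^2$. Put
$$\delta_k=\sigma_k^2-\sigma_\infty^2,\qquad D=\limsup_{k\to\infty}\delta_k\log k .$$
For $0<q\le1$, let $\mathcal G_q$ be the class of $P_f$ for which $f^{1+q}$ and $f^{-q}$ are integrable. This allows long memory and spectral zeros.

**Theorem 3 (sharp threshold).**

(a) For each $q\in(0,1]$ there is a predictor such that, for every process in $\mathcal G_q$,
$$\limsup_n|g_n-m_n|\le 9q^{-1}\sqrt D\qquad\text{a.s.}$$
In particular, it is strongly consistent for every process in $\mathcal G_q$ with $\delta_k=o(1/\log k)$.

(b) There are absolute constants $c_0,d_0>0$ with the following property. For each $d\in(0,d_0]$ there is a random continuous $f$, with $\frac12\le f\le\frac32$ and $\delta_k\le d/\log k$ for all $k\ge2$, such that for every predictor and almost every $f$,
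$$\limsup_n|g_n-m_n|\ge c_0\sqrt d\qquad P_f\text{-a.s.}$$

**Corollary 4.** One predictor is strongly consistent for all $\beta$-mixing processes in $\mathcal G$. No predictor is strongly consistent for all $\alpha$-mixing processes in $\mathcal G$.

I do not know whether the integrability condition in Theorem 3(a) can be removed.

### Origin of the method

The proof of Theorem 1 adapts the scheme by which Yao [17] separated weak from strong consistency of tests. One waits until the procedure has settled under a provisional law, and adds a small component whose rare excursions force an error. One then shields the resulting prefix from all later stages and applies Borel–Cantelli. Stagewise counterexamples in forecasting go back to [1, 13].

Yao's marker code and slowly switching chains are unavailable inside the Gaussian class. Here partial autocorrelations provide the shield. The rare excursion is a large early observation that re-enters the forecast after a long lag.

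The sharp lower bounds use random signs, in the manner of Assouad, together with Sudakov minoration. Theorem 2(a) uses a Lepski-type selection rule. Theorem 3(a) uses autoregressions of growing order, as Schäfer did.

## 2. Notation and cited tools

Integrals are over the circle with respect to $d\theta/2\pi$. We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|$ for the operator norm. For a real even function $u$, set
$$r_u(j)=\int u(\theta)\cos j\theta,\qquad \Gamma_t(u)=(r_u(j-j'))_{1\le j,j'\le t},\qquad \gamma_t(u)=(r_u(j))_{1\le j\le t}.$$
With $x_t=(X_t,\dots,X_1)$, the best predictor under $P_f$ is
$$m_t^f=\langle a_t(f),x_t\rangle,\qquad a_t(f)=\Gamma_t(f)^{-1}\gamma_t(f).$$

Both $\|\Gamma_t(u)\|$ and $|\gamma_t(u)|$ are at most $\|u\|_\infty$. Also $\Gamma_t(1)=I$ and $\gamma_t(1)=0$. Thus, if $\|f-1\|_\infty\le\frac12$, the eigenvalues of $\Gamma_t(f)$ lie in $[\frac12,\frac32]$, and
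$$\|\Gamma_t(f)^{-1}-I\|\le2\|f-1\|_\infty,\qquad |a_t(f)|\le 2\|f-1\|_\infty. \tag{1}$$
We will also use the identity
$$a_t(f)-a_t(f_0)=\Gamma_t(f)^{-1}\big[\gamma_t(f-f_0)-\Gamma_t(f-f_0)a_t(f_0)\big]. \tag{2}$$

A centered Gaussian variable $Y$ with variance at most $v$ satisfies
$$\mathbb P\big(|Y|>2\sqrt{v\log n}\big)\le 2n^{-2}. \tag{3}$$
Since the right side is summable, (3) gives eventual almost-sure bounds for sequences of such variables.

We use four published results.

**(T1) Partial autocorrelations** ([12]; [5, §5.2]). Every sequence $(\alpha_n)_{n\ge1}$ in $(-1,1)$ is the partial autocorrelation sequence of a unique centered stationary Gaussian law of variance 1. Define
$$A_0=1,\qquad A_n(z)=A_{n-1}(z)-\alpha_nz^nA_{n-1}(1/z).$$
With $B$ the backward shift,
$$X_{n+1}-m_n=A_n(B)X_{n+1},\qquad \sigma_n^2=\prod_{j\le n}(1-\alpha_j^2).$$
In particular, the law of $X_1^{n+1}$ and the function $m_n$ depend only on $\alpha_1,\dots,\alpha_n$. If $\alpha_j=0$ for $j>p$, the process is an autoregression with spectral density $\sigma_p^2/|A_p(e^{i\theta})|^2$.

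**(T2) Gaussian inequalities** ([3, Chs. 3, 5]; [10, Ch. 5]). If $Y$ is a $b$-Lipschitz function of a standard Gaussian vector, then $\operatorname{Var}Y\le b^2$ and $\mathbb P(|Y-\mathbb EY|>u)\le2e^{-u^2/(2b^2)}$. If $Y$ is a polynomial of degree at most two in Gaussian variables, then $\|Y\|_{L^p}\le(p-1)\|Y\|_{L^2}$ for $p\ge2$.

**(T3) Random signs** ([3, Ch. 3]; [16, §5.3]). Let $\xi$ be a vector of independent fair signs. A convex $b$-Lipschitz function of $\xi$ has variance at most $4b^2$. Moreover, there is an absolute constant $C_0$ with the following property. If finitely many vectors $(u_t)_{t\in J}$ satisfy $|u_t-u_s|\ge a$ for $s\ne t$, and $\|u_t\|_\infty\le b$, then
$$\mathbb E\max_{t\in J}\langle\xi,u_t\rangle\ge C_0^{-1}\min\big(a\sqrt{\log|J|},\ a^2/b\big).$$

**(T4) Cesàro consistency** ([8]; see also [2, §2]). There is a predictor $\bar g$ such that $n^{-1}\sum_{t<n}(X_{t+1}-\bar g_t)^2\to\sigma_\infty^2$ a.s. for every process in $\mathcal G$.

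## 3. Proof of Theorem 1

**Lemma 5.** Let $Q$ be a law from (T1) with $\alpha_j=0$ for $j>p$. Suppose that $g_n-m_n^Q\to0$ in $Q$-probability. Fix $c,\rho\in(0,1)$ and $H>0$. For $L>p$, obtain $Q^L$ from $Q$ by setting $\alpha_L=c$. Then there is an integer $T$ such that, for all large $L$,
$$Q^L\Big(\max_{L\le n<L+T}|g_n-m_n^{Q^L}|>H\Big)>1-\rho .$$

*Proof.* Put $A=A_p$, $\sigma^2=\sigma_p^2$, and
$$e_t=A(B)X_t,\qquad W_j=A(B^{-1})X_j .$$
The variable $W_j$ is a function of $X_j,\dots,X_{j+p}$. Under $Q$ the sequence $(W_j)$ has constant spectral density $\sigma^2$, so it is i.i.d. $N(0,\sigma^2)$. Choose $T$ such that
$$Q\Big(\max_{1\le j\le T}c|W_j|>H+1\Big)>1-\rho/2. \tag{4}$$

Let $L\ge T+p$. Then $W_1,\dots,W_T$ are functions of $X_1^L$, which has the same law under $Q$ and $Q^L$. So (4) also holds under $Q^L$.

For $n\ge L$, the $n$th polynomial of $Q^L$ is $A(z)-cz^LA(1/z)$. Therefore
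$$m_n^{Q^L}=m_n^Q+cW_{n+1-L}\qquad(n\ge L). \tag{5}$$
Write $\phi_v$ for the $N(0,v)$ density. The likelihood ratio of $Q^L$ to $Q$ on $X_1^{L+T}$ is
$$\Lambda_L=\prod_{j=1}^T\frac{\phi_{\sigma^2(1-c^2)}(e_{L+j}-cW_j)}{\phi_{\sigma^2}(e_{L+j})}.$$
Under $Q$, the innovations $e_{L+1},\dots,e_{L+T}$ are i.i.d. $N(0,\sigma^2)$ and independent of $X_1^L$. Hence *the law of $\Lambda_L$ under $Q$ does not depend on $L$.*

Let $E_L=\{\max_{L\le n<L+T}|g_n-m_n^Q|>1\}$. Since $T$ is fixed, $Q(E_L)\to0$. For every $K>0$,
$$Q^L(E_L)\le K\,Q(E_L)+\mathbb E_Q[\Lambda_L;\Lambda_L>K].$$
The last term does not depend on $L$ and tends to zero as $K\to\infty$. Thus $Q^L(E_L)\to0$. Together with (4) and (5), this proves the lemma. ∎

*Proof of Theorem 1.* We first check that every law with $\sum_j|\alpha_j|\le c$ has the required regularity when $c$ is small. This is the easy half of Baxter's theorem.

In the $\ell^1$ norm of the coefficients, $\|A_n-A_{n-1}\|_1=|\alpha_n|\,\|A_{n-1}\|_1$. Hence $A_n\to A_\infty$ in $\ell^1$, with $\|A_\infty-1\|_1\le e^c-1$. For small $c$, the Neumann series shows that $1/A_\infty$ also has summable coefficients. Passing to the limit in (T1), the spectral density is $f=\sigma_\infty^2/|A_\infty|^2$, where $1-c\le\sigma_\infty^2\le1$. Fix $c$ so small that this forces $\|f-1\|_\infty\le\varepsilon$.

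Suppose that $g$ is strongly consistent for all these laws. Start with the i.i.d. law $Q_0$ and $n_0=0$. Given $Q_{s-1}$, apply Lemma 5 with coefficient $c2^{-s}$, $\rho=2^{-s}$ and $H=s$. This gives $T_s$ and a lag $L_s>n_{s-1}$. Put $Q_s=Q_{s-1}^{L_s}$ and $n_s=L_s+T_s$.

Let $P$ have $\alpha_{L_s}=c2^{-s}$ for all $s$, and all other partial autocorrelations zero. By (T1), $P$ and $Q_s$ give the same law to $X_1^{n_s}$ and have the same functions $m_n$ for $n<n_s$. Therefore
$$P\Big(\max_{L_s\le n<n_s}|g_n-m_n^P|>s\Big)>1-2^{-s}.$$
By Borel–Cantelli, $\limsup_n|g_n-m_n^P|=\infty$ $P$-almost surely. This is a contradiction. ∎

## 4. A finite-sample lower bound

To obtain sharp rates, we replace the single lag by a random perturbation of many covariances.

Fix $N\ge2$. Put $M=2N$ and $\omega_l=\pi(2l-1)/(2M)$ for $1\le l\le M$. We have $\sum_l\cos j\omega_l=0$ for $0<|j|<2M$. Hence every trigonometric polynomial $u$ of degree less than $2M$ satisfies
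$$\frac1{2M}\sum_{l=1}^M\big(u(\omega_l)+u(-\omega_l)\big)=\int u. \tag{6}$$

Let $\Phi_N(\theta)=\sum_{|j|<N}(1-|j|/N)e^{ij\theta}\ge0$ be the Fejér kernel, and put $V=2\Phi_{2N}-\Phi_N$. Then $r_V(j)=1$ for $|j|\le N$. Also $|V|\le2\Phi_{2N}+\Phi_N$, and this majorant has integral 3.

For $\xi\in\{-1,1\}^M$, define
$$h_\xi(\theta)=\frac1{2M}\sum_{l=1}^M\xi_l\big(V(\theta-\omega_l)+V(\theta+\omega_l)\big).$$
This is a real even trigonometric polynomial of degree less than $2N$. Applying (6) to the majorant, and computing Fourier coefficients, gives
$$\|h_\xi\|_\infty\le3,\qquad r_{h_\xi}(j)=\frac1M\sum_l\xi_l\cos j\omega_l\quad(|j|\le N). \tag{7}$$

**Proposition 6.** There are absolute constants $\eta\in(0,\frac18]$ and $\kappa>0$, and a sequence $\tau_N\to0$, with the following property. Let $f_0$ be even with $\|f_0-1\|_\infty\le\eta$, and let $0<\lambda\le\eta$. Draw $\xi$ uniformly, put $f=f_0+\lambda h_\xi$, and draw $X$ from $P_f$. Then every predictor satisfies
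$$\mathbb P\Big(\max_{N/2\le t\le N}|g_t-m_t^f|\ge\kappa\lambda\sqrt{\log N}\Big)\ge1-\tau_N .$$

*Proof.* Take $\kappa=1/(20C_0)$ and $\eta=\min(10^{-7},\kappa/90)$. Let $J$ be the set of integers in $[N/2,N]$. Note that $\|f-1\|_\infty\le4\eta$. All estimates below are uniform in $f_0$, $\lambda$ and $g$.

**Step 1: linearization.** By (2),
$$a_t(f)-a_t(f_0)-\lambda\gamma_t(h_\xi)=\lambda(\Gamma_t(f)^{-1}-I)\gamma_t(h_\xi)-\lambda\Gamma_t(f)^{-1}\Gamma_t(h_\xi)a_t(f_0).$$
By (1) and (7), this vector has norm at most $24\lambda\eta+12\lambda\eta=36\lambda\eta$. For $t\le N$, define $w_t\in\mathbb R^M$ by
$$w_{t,l}=\frac1M\sum_{j=1}^tX_{t+1-j}\cos j\omega_l .$$
Using (7) again,
$$m_t^f=m_t^{f_0}+\lambda\langle\xi,w_t\rangle+R_t. \tag{8}$$
Given $\xi$, the remainder $R_t$ is centered Gaussian with standard deviation at most $\sqrt{3/2}\cdot36\lambda\eta\le45\lambda\eta$. Since $90\eta\le\kappa$, (3) gives
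$$\mathbb P\Big(\max_{t\in J}|R_t|>\kappa\lambda\sqrt{\log N}\Big)\le2/N. \tag{9}$$

**Step 2: most signs can be hidden from the data.** Put
$$F_l=(V*f_0)(\omega_l)+\lambda\xi_l\in[1-4\eta,\,1+4\eta].$$
For $|j|\le N$, the polynomial $(V*f_0)(\theta)\cos j\theta$ has degree less than $3N<2M$ and integral $r_{f_0}(j)$. So (6) and (7) give
$$r_f(j)=\frac1M\sum_lF_l\cos j\omega_l\qquad(|j|\le N).$$

Let $\varphi_F$ be the $N(0,FI_2)$ density on $\mathbb R^2$. The last formula shows that, given $\xi$, we may realize $X_1^N$ as
$$X_t=M^{-1/2}\sum_l\big\langle Z_l,(\cos t\omega_l,\sin t\omega_l)\big\rangle,$$
where the $Z_l$ are independent with densities $\varphi_{F_l}$.

For $F\in[1-4\eta,1+4\eta]$ we have
$$\varphi_F\ge\frac{1-4\eta}{1+4\eta}\varphi_{1-4\eta}\ge(1-8\eta)\varphi_{1-4\eta}.$$
Thus $\varphi_F=(1-8\eta)\varphi_{1-4\eta}+8\eta\,\psi_F$ for a probability density $\psi_F$.

We may therefore generate $Z$ as follows. Independently of $\xi$, form a set $U\subset\{1,\dots,M\}$ by including each index independently with probability $1-8\eta$. Draw $Z_l$ from $\varphi_{1-4\eta}$ if $l\in U$, and from $\psi_{F_l}$ otherwise. Set
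$$\mathcal H=\sigma\big(U,\ Z,\ (\xi_l)_{l\notin U}\big).$$
Then $X_1^N$ is $\mathcal H$-measurable. Since $F_l$ depends on $\xi$ only through $\xi_l$, *the signs $(\xi_l)_{l\in U}$ are independent and fair given $\mathcal H$.*

**Step 3: the vectors $w_t$ are flat and separated.** Let $\Omega_0\in\mathcal H$ be the event that
$$|U^c|\le18\eta N,\qquad \|w_t\|_4\le2N^{-1/4},\qquad |w_t-w_s|\ge0.3$$
for all distinct $s,t\in J$. Here $\|\cdot\|_4$ is the $\ell^4$ norm. We claim that $\mathbb P(\Omega_0)\to1$.

The first condition holds with probability tending to one, because $|U^c|$ is binomial with mean $16\eta N$.

For the other two, condition on $\xi$ only, and write $X_1^N=\Gamma_N(f)^{1/2}G$ with $G$ standard Gaussian. By (6), the vectors $(\cos j\omega_l)_{l\le M}$, $1\le j\le N$, are orthogonal with squared norm $M/2$. Padding $x_t$ with zeros to length $N$, we get
$$|w_t|^2=\frac{|x_t|^2}{4N},\qquad |w_t-w_s|^2=\frac{|x_t-x_s|^2}{4N}.$$
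In particular, the linear map $G\mapsto w_t$ has norm at most $N^{-1/2}$.

Each $w_{t,l}$ has variance at most $\frac32N/M^2=3/(8N)$. Hence
$$\mathbb E\|w_t\|_4^4\le 2N\cdot3\Big(\frac3{8N}\Big)^2\le\frac1N .$$
By (T2), $\mathbb P(\|w_t\|_4>2N^{-1/4})\le2e^{-\sqrt N/2}$.

For $s<t$ in $J$, each of the first $s$ coordinates of $x_t-x_s$ is a difference of two distinct observations, so it has variance at least 1. Thus $\mathbb E|w_t-w_s|^2\ge1/8$. The function $|w_t-w_s|$ is $2N^{-1/2}$-Lipschitz in $G$. By (T2), its mean is at least $(1/8-4/N)^{1/2}\ge1/3$ for large $N$, and then
$$\mathbb P(|w_t-w_s|<0.3)\le2e^{-N/7200}.$$
A union bound proves the claim.

On $\Omega_0$, Cauchy–Schwarz gives
$$\sum_{l\notin U}(w_{t,l}-w_{s,l})^2\le|U^c|^{1/2}\|w_t-w_s\|_4^2\le16\sqrt{18\eta}<0.022 .$$
Let $u_t=(w_{t,l})_{l\in U}$. Since $0.09-0.022>1/16$, on $\Omega_0$ we have
$$|u_t-u_s|\ge\tfrac14\quad(s\ne t),\qquad \|u_t\|_\infty\le2N^{-1/4},\qquad |u_t|\le M^{1/4}\|w_t\|_4\le3. \tag{10}$$

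**Step 4: minoration.** Write $\xi_U=(\xi_l)_{l\in U}$. By (8),
$$m_t^f-g_t=\lambda\big(\langle\xi_U,u_t\rangle+y_t\big)+R_t,$$
where $y_t$ is $\mathcal H$-measurable. Put $S=\max_{t\in J}|\langle\xi_U,u_t\rangle+y_t|$.

Given $\mathcal H$, the vector $\xi_U$ is symmetric. Also $2|v|\le|v+y|+|-v+y|$ for all real $v,y$. Therefore (T3) and (10) give, on $\Omega_0$ and for large $N$,
$$\mathbb E[S\mid\mathcal H]\ge\mathbb E\Big[\max_{t\in J}|\langle\xi_U,u_t\rangle|\ \Big|\ \mathcal H\Big]\ge\frac1{C_0}\min\Big(\frac{\sqrt{\log(N/2)}}4,\frac{N^{1/4}}{32}\Big)\ge4\kappa\sqrt{\log N}.$$
On $\Omega_0$, $S$ is a convex 3-Lipschitz function of $\xi_U$. By (T3) and Chebyshev's inequality,
$$\mathbb P\big(S<2\kappa\sqrt{\log N}\mid\mathcal H\big)\le\frac9{\kappa^2\log N}\qquad\text{on }\Omega_0.$$
Finally, $\max_{t\in J}|m_t^f-g_t|\ge\lambda S-\max_{t\in J}|R_t|$. Combining this with (9) proves the proposition. ∎

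## 5. Proofs of Theorems 2(b) and 3(b)

Fix $0<\lambda\le\eta/3$ and integers $N_s\uparrow\infty$. Let $h_s$ be independent random polynomials as in Section 4, with $N=N_s$. Set
$$f=1+\lambda\sum_{s\ge1}2^{-s}h_s .$$
The series converges uniformly, so $f$ is continuous and even, and $\|f-1\|_\infty\le3\lambda$. The law of $f$ does not depend on any predictor.

Fix a predictor, draw $X$ from $P_f$, and consider the event
$$\max_{N_s/2\le t\le N_s}|g_t-m_t^f|\ge\kappa\lambda2^{-s}\sqrt{\log N_s}. \tag{11}$$
Condition on $(h_r)_{r\ne s}$ and apply Proposition 6 with $f_0=f-\lambda2^{-s}h_s$ and amplitude $\lambda2^{-s}$. The event (11) has probability at least $1-\tau_{N_s}$, which tends to 1. By the reverse Fatou lemma, it occurs for infinitely many $s$ almost surely. By Fubini's theorem, this holds $P_f$-a.s. for almost every $f$.

*Proof of Theorem 2(b).* Take $3\lambda\le\varepsilon$. Choose $N_s$ so large that
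$$\max_{N_s/2\le t\le N_s}b_t\le4^{-s}\sqrt{\log N_s}.$$
On (11), some $t\in[N_s/2,N_s]$ then satisfies $|g_t-m_t^f|/b_t\ge\kappa\lambda2^s$. ∎

*Proof of Theorem 3(b).* Take $N_s=2^{4^s}$. The right side of (11) then equals $\kappa\lambda\sqrt{\log2}$. It suffices to show that every realization of $f$ satisfies
$$\delta_k\le3000\lambda^2/\log k\qquad(k\ge2), \tag{12}$$
since we can then put $\lambda=\sqrt{d/3000}$.

Let $s\ge0$ be the least integer with $k<N_{s+1}^2$. Then $\log k\le6\cdot4^s$. Put $f_s=1+\lambda\sum_{r\le s}2^{-r}h_r$, and let $t>k$. By (1) and (2),
$$|a_t(f)-a_t(f_s)|\le4\|f-f_s\|_\infty\le12\lambda2^{-s}.$$

If $s=0$, then $a_t(f_s)=0$. If $s\ge1$, then $k\ge N_s^2$, and we expand
$$a_t(f_s)=\sum_{j\ge1}\big(-\Gamma_t(f_s-1)\big)^{j-1}\gamma_t(f_s-1).$$
The $j$th term has norm at most $(3\lambda)^j$. It is supported on the first $2N_sj$ coordinates, because $f_s$ has degree less than $2N_s$. So the terms with $j\le N_s/2$ are supported on the first $k$ coordinates. The remaining terms have total norm at most $6\lambda(3\lambda)^{N_s/2}\le6\lambda2^{-s}$.

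In both cases, there is a vector $v$ supported on the first $k$ coordinates with $|a_t(f)-v|\le18\lambda2^{-s}$. Now $\sigma_k^2-\sigma_t^2$ is the squared $L^2$ distance from $m_t$ to the span of $X_t,\dots,X_{t-k+1}$. Hence
$$\sigma_k^2-\sigma_t^2\le\tfrac32|a_t(f)-v|^2\le486\lambda^24^{-s}\le2916\lambda^2/\log k.$$
Letting $t\to\infty$ proves (12). ∎

## 6. The upper bounds

Fix a process in $\mathcal G$ with covariance function $r$, and define $\Gamma_k,\gamma_k,a_k$ from $r$ as before. Each $\Gamma_k$ is invertible, because the spectral measure is nonzero and has no atoms.

Put $\hat r_n(j)=n^{-1}\sum_{t=1}^{n-j}X_tX_{t+j}$. Form $\hat\Gamma_{k,n}$ and $\hat\gamma_{k,n}$ from $\hat r_n$. Let $\hat a_{k,n}=\hat\Gamma_{k,n}^{-1}\hat\gamma_{k,n}$, or $0$ if the matrix is singular. For $k\le n$, set
$$x_{k,n}=(X_n,\dots,X_{n-k+1}),\qquad p_{k,n}=\langle a_k,x_{k,n}\rangle,\qquad \hat p_{k,n}=\langle\hat a_{k,n},x_{k,n}\rangle .$$
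Then $p_{n,n}=m_n$, and orthogonality gives
$$\operatorname{Var}(p_{l,n}-p_{k,n})=\sigma_k^2-\sigma_l^2\le\delta_k\qquad(k\le l\le n). \tag{13}$$
By (3), $\max_{t\le n}|X_t|=O(\sqrt{\log n})$ almost surely.

### Proof of Theorem 2(a)

For each fixed $k$, the ergodic theorem gives $\hat a_{k,n}\to a_k$ a.s. Hence
$$\hat p_{k,n}-p_{k,n}=o(\sqrt{\log n})\qquad\text{a.s.} \tag{14}$$
With $\bar g$ from (T4), the statistic
$$\hat\delta_{k,n}=\Big(\hat r_n(0)-\langle\hat a_{k,n},\hat\gamma_{k,n}\rangle-\frac1n\sum_{t<n}(X_{t+1}-\bar g_t)^2\Big)_+$$
converges almost surely to $\delta_k$.

Call $l\in\{1,\dots,n\}$ *admissible at time $n$* if
$$|\hat p_{l,n}-\hat p_{k,n}|\le\big(2\hat\delta_{k,n}^{1/2}+1/k\big)\sqrt{\log n}\qquad\text{for all }1\le k<l.$$
The index $1$ is always admissible. Let $K_n$ be the largest admissible index, and put $g_n=\hat p_{K_n,n}$.

By (3), (13) and (14), almost surely each fixed $l$ is admissible for all large $n$. Thus $K_n\to\infty$. For fixed $k$, compare both $g_n$ and $m_n$ with $\hat p_{k,n}$. Admissibility, together with (3), (13) and (14), yields
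$$\limsup_n\frac{|g_n-m_n|}{\sqrt{\log n}}\le4\sqrt{\delta_k}+\frac1k\qquad\text{a.s.}$$
Now let $k\to\infty$. ∎

### Proof of Theorem 3(a)

**Lemma 7.** Let $P_f\in\mathcal G_q$. Let $k_n$ be deterministic integers with $1\le k_n\le n^{q^2/20}$ for all large $n$. Then almost surely
$$|\hat p_{k_n,n}-m_n|\le2\sqrt{\delta_{k_n}\log n}+o(1).$$

*Proof.* Constants may depend on $f$ and $q$. For a unit vector $v\in\mathbb R^n$, the function $w=|\sum_jv_je^{ij\theta}|^2$ satisfies $0\le w\le n$ and $\int w=1$. Jensen's inequality for the probability density $w$ gives
$$\Big(n\int f^{-q}\Big)^{-1/q}\le\int wf=\langle v,\Gamma_nv\rangle\le\Big(n\int f^{1+q}\Big)^{1/(1+q)}.$$
Thus $\|\Gamma_n^{-1}\|=O(n^{1/q})$ and $\|\Gamma_n\|=O(n^{1/(1+q)})$.

By the Gaussian fourth-moment formula and Cauchy–Schwarz, uniformly in $j$,
$$\operatorname{Var}\hat r_n(j)\le2n^{-2}\operatorname{tr}(\Gamma_n^2)\le2r(0)\|\Gamma_n\|/n=O(n^{-q/2}).$$
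By (T2), for every fixed $p\ge2$,
$$\mathbb P\big(|\hat r_n(j)-\mathbb E\hat r_n(j)|>n^{-q/5}\big)=O(n^{-pq/20}).$$

Write $k=k_n$. For $0\le j\le k$, the bias of $\hat r_n(j)$ is at most $r(0)k/n=o(n^{-q/5})$. Taking $p$ large and using a union bound and Borel–Cantelli, we obtain almost surely
$$\|\hat\Gamma_{k,n}-\Gamma_k\|+|\hat\gamma_{k,n}-\gamma_k|=O(kn^{-q/5})=o(k^{-1/q}).$$
So $\hat\Gamma_{k,n}$ is eventually invertible, with $\|\hat\Gamma_{k,n}^{-1}\|=O(k^{1/q})$.

Since $\langle a_k,\Gamma_ka_k\rangle\le r(0)$, we have $|a_k|=O(k^{1/(2q)})$. Also $|x_{k,n}|=O(\sqrt{k\log n})$, and
$$\hat a_{k,n}-a_k=\hat\Gamma_{k,n}^{-1}\big[\hat\gamma_{k,n}-\gamma_k-(\hat\Gamma_{k,n}-\Gamma_k)a_k\big].$$
Using $k^{3/2+3/(2q)}\le k^{3/q}\le n^{3q/20}$, we conclude that
$$|\hat p_{k,n}-p_{k,n}|=O\big(k^{3/2+3/(2q)}n^{-q/5}\sqrt{\log n}\big)=O\big(n^{-q/20}\sqrt{\log n}\big).$$
Finally, (3) and (13) give $|p_{k,n}-m_n|\le2\sqrt{\delta_k\log n}$ for all large $n$, almost surely. ∎

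Take $k_n=\lfloor n^{q^2/20}\rfloor$ and $g_n=\hat p_{k_n,n}$. Then $\log n/\log k_n\to20/q^2$. Since $2\sqrt{20}<9$, Lemma 7 proves Theorem 3(a). ∎

### Proof of Corollary 4

We use two classical facts about stationary Gaussian sequences, both contained in [4, Theorem 7.1].

- A continuous positive spectral density implies $\alpha$-mixing (Kolmogorov–Rozanov).
- A $\beta$-mixing sequence has a spectral density $f=|\pi(e^{i\theta})|^2e^{u}$. Here $\pi$ is a polynomial whose roots lie on the unit circle, and the Fourier coefficients of $u$ satisfy $\sum_j|j||\hat u_j|^2<\infty$ (Ibragimov–Solev).

The first fact and Theorem 1 give the negative assertion.

For the positive assertion, use $g_n=\hat p_{k_n,n}$ with $k_n=\max(1,\lfloor\log^2n\rfloor)$. By Lemma 7, it suffices to show that every $\beta$-mixing process in $\mathcal G$ lies in some $\mathcal G_q$ and has $\delta_k=O(1/k)$.

Since $u\in H^{1/2}\subset\mathrm{VMO}$, the John–Nirenberg inequality gives $e^{tu}\in L^1$ for all real $t$. Small negative powers of $|\pi|$ are integrable. Hence $P_f\in\mathcal G_q$ for small $q$.

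Let $\Theta\in H^2$ be the outer function with $|\Theta|^2=e^u$. After rescaling, assume $\pi(0)=\Theta(0)=1$. Szegő's formula gives $\sigma_\infty^2=1$, and so
$$\delta_k=\min\big\{\|\pi\Theta A-1\|_{L^2}^2:\ \deg A\le k,\ A(0)=1\big\}.$$
Allowing complex coefficients does not change this minimum, since $f$ is even.

By Ibragimov's form of the strong Szegő theorem [15, Ch. 6], the partial autocorrelations of the weight $e^u$ satisfy $\sum_jj|\alpha_j|^2<\infty$. Its prediction polynomials $A_k$ therefore satisfy
$$\|\Theta A_k-1\|_{L^2}^2=\prod_{j>k}(1-|\alpha_j|^2)^{-1}-1=O(1/k).$$

For each factor $1-\zeta z$ of $\pi$, consider the polynomial $1-k^{-1}\sum_{j=1}^k(\zeta z)^j$. It is divisible by that factor, is bounded by 2 on the circle, and lies at $L^2$ distance $k^{-1/2}$ from 1. The product of these polynomials has the form $\pi\Psi_k$, where $\Psi_k(0)=1$ and $\deg\Psi_k=O(k)$. Thus
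$$\|\pi\Theta\Psi_kA_k-1\|_{L^2}\le\|\pi\Psi_k\|_\infty\|\Theta A_k-1\|_{L^2}+\|\pi\Psi_k-1\|_{L^2}=O(k^{-1/2}).$$
Since $\deg(\Psi_kA_k)=O(k)$ and $\delta_k$ is nonincreasing, $\delta_k=O(1/k)$. ∎
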